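\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand\qed{\hfill$\square$\medskip}
\newcommand\proof{\noindent{\em Proof.}\ }
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1}: {\it #2}\smallskip}
\newcommand{\V}{{\cal V}}
\newcommand{\Cone}{\widehat\Theta}
\newcommand{\br}{{\rm br}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Chromatic roots, pathwidth and zero-free neighbourhoods of the unit interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sokal asked whether the chromatic roots of planar graphs are dense in the complex plane. We give a negative answer for planar graphs of any fixed pathwidth: their roots avoid a complex neighbourhood of $(0,1)$. More generally, we determine all minor-closed classes of bounded pathwidth whose roots avoid such a neighbourhood. The only obstruction is the family of cones over theta graphs. The proof combines positivity at real parameters with a renewal equation. A normal families argument shows that the classification fails for bounded treewidth. The question for arbitrary planar graphs remains open.
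\end{abstract}

\noindent Math Subject Class: 05C31; 05C83; 30C15; 82B20

\section{Introduction}

The chromatic polynomial $P_G(q)$ counts the proper $q$-colourings of a graph $G$, and its zeros are called chromatic roots. The maximal real intervals free of chromatic roots are $(-\infty,0)$, $(0,1)$ and $(1,32/27]$ (\cite{J1}, \cite{Th}). None of them has a zero-free complex neighbourhood, because Sokal \cite{So} proved that chromatic roots are dense in ${\bf C}$. His basic examples are the theta graphs, which consist of paths of equal length joining two vertices. They are planar, and their roots are dense outside the disc $\{|q-1|<1\}$. To enter this disc he added vertices adjacent to all the others, which destroys planarity. He asked whether the roots of planar graphs are dense in the disc (see also \cite{J2}).

Bencs, Huijben and Regts \cite{BHR} answered this question for series-parallel graphs. They found an open set containing $(0,32/27)$ in which $1$ is the only root of such a graph, and they left open whether larger families have zero-free regions of this kind. A series-parallel graph is built by gluing along two vertices, so its roots are governed by a recursion in one complex variable. Our aim is to treat the interval $(0,1)$ for graphs which are glued, in a linear order, along any bounded number of vertices.\\

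Let $\Theta_n$ consist of two vertices joined by $n$ internally disjoint paths, each with $n$ interior vertices. Let $\Cone_n$ be the cone over $\Theta_n$, obtained by adding one vertex adjacent to all the others. Our main result is the following (theorem \ref{main}).

\begin{quote}
{\it For all $k$ and $n$ there is an open set $U\subset{\bf C}$ containing $(0,1)$ such that $P_G$ has no zero in $U$ whenever $G$ has pathwidth at most $k$ and contains no subdivision of $\Cone_n$.}
\end{quote}

This applies to graphs of bounded pathwidth which are planar, or embed in a fixed surface, or have bounded degree. In particular it covers lattice strips of every width, with free or periodic boundary conditions, and all their subgraphs. Together with Sokal's theorem it gives a dichotomy (corollary \ref{dicho}). A minor-closed class of bounded pathwidth either contains every $\Cone_n$, and then its roots are dense around $(0,1)$, or it has a zero-free neighbourhood of $(0,1)$. Pathwidth cannot be replaced by treewidth in this statement (theorem \ref{tree}).

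We do not settle Sokal's question for the class of all planar graphs, since our set $U$ depends on $k$. We also say nothing about the interval $(1,32/27)$. Series-parallel graphs have unbounded pathwidth, so our theorem does not contain that of \cite{BHR}.\\

The proof has three parts. At a real parameter $q_0\in(0,1)$, connected graphs with marked vertices generate a convex cone on which gluing is multiplicative up to constants (proposition \ref{mult}). Next, in a long chain of such graphs, every block of links dominates a term which cuts the chain in two (lemma \ref{regen}). The successive cuts satisfy a scalar renewal equation, whose solution does not vanish for complex $q$ near $q_0$. Finally, an induction on path decompositions reduces the theorem to the case of chains.\\

We add a few words on earlier work. The limiting curves of roots of narrow lattice strips have been computed, one periodic family at a time, with transfer matrices and the Beraha--Kahane--Weiss theorem (see \cite{BKW}, \cite{SS}). Real zero-free regions for weighted graphs were obtained by Jackson and Sokal \cite{JS}; the long edges used below are the edges of weight $-q$ in their setting. Qin and Zhang \cite{QZ} recently characterized the chromatic roots of unrestricted graphs. Our splitting of a transfer operator imitates the regeneration technique of Athreya--Ney \cite{AN} and Nummelin \cite{Nu}. Our way of cutting a path decomposition is a simple substitute for Simon's factorization forests \cite{Si}, which were applied to path decompositions by Boja\'nczyk and Pilipczuk \cite{BP}. The use of Montel's theorem in the last section follows \cite{BHR}.\\

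Section \ref{frame} sets up the linear algebra of graphs with terminals, and section \ref{pos} contains the estimates at a real parameter. Chains are studied in section \ref{chains}. The main theorem is proved in section \ref{zero}, and section \ref{tw} deals with treewidth.

\section{The framework}\label{frame}

\subsection{Graphs with terminals}

Graphs are finite and loopless, and may have multiple edges. When a contraction creates a loop, the corresponding term of a formula is zero. We set
$$x=1-q,\qquad Z(G)=(-1)^{|V(G)|}P_G(q),$$
and $T(G)=-Z(G)/q$ when $G$ is connected. Then $T(K_1)=1$, and
$$T(G)=xT(G/e)\ \textrm{ if $e$ is a bridge},\qquad T(G)=T(G-e)+T(G/e)\ \textrm{ otherwise}.$$
For $q\in(0,1)$ it follows that $T(G)>0$, and that adding edges to a connected graph does not decrease $T$.

We fix $q_0\in(0,1)$ until the end of section \ref{zero}. A {\it disc} is an open disc centred at $q_0$, of radius at most $\frac12\min(q_0,1-q_0)$. The positive constants $c$, $C$, and those implied by $\asymp$, depend on $q_0$ and on the bounds in the hypotheses, but not on the graphs.\\

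Let $A$ be a graph with a non-empty set $B\subset V(A)$ of {\it terminals}. Let $\V_B$ be the space of complex functions on the set of partitions of $B$. Given a colouring of $B$ whose colour classes form the partition $\pi$, the number of its extensions to a proper $q$-colouring of $A$ is a polynomial in $q$. We multiply it by $(-1)^{|V(A)\setminus B|}$ and call the result $[A]_\pi$. This defines a vector $[A]\in\V_B$ depending on $q$. If the edge $e$ has a non-terminal end, then
\begin{equation}\label{dc}
[A]=[A-e]+[A/e].
\end{equation}
If this end has degree one, then $[A]=x[A/e]$. A {\it reduction} of $A$ is a graph obtained by deleting edges and contracting edges which have a non-terminal end. Terminals keep their names under these operations.

If $X$ has the same terminals and is otherwise disjoint from $A$, then $Z(A\cup X)=\langle[A],[X]\rangle$, where
\begin{equation}\label{pair}
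\langle\xi,\eta\rangle=(-1)^{|B|}\sum_\pi q(q-1)\cdots(q-|\pi|+1)\,\xi_\pi\eta_\pi .
\end{equation}
The vectors $[H]$ of the simple graphs with vertex set $B$ do not depend on $q$. They span $\V_B$, since their span is an algebra with unit which separates partitions.

A {\it decomposition} of $A$ consists of edge-disjoint subgraphs $A_1,\dots,A_N$ with union $A$ and with non-empty terminal sets $B_i$. We require that $B_i$ contain every vertex of $A_i$ which lies in $B$ or in another $A_j$. The {\it size} of the decomposition is $\sum|B_i|$. Summing over the colourings of $\bigcup B_i\setminus B$, one sees that $[A]$ is a multilinear function of the $[A_i]$. Its coefficients are polynomials in $q$ which depend only on the sets $B,B_1,\dots,B_N$. We write this function as a product $\xi_1\cdots\xi_N$. Such products are associative, because vectors of graphs span the spaces involved.

\subsection{Paths and long edges}

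For two terminals we list first the value for equal colours. Set
$$\phi=\Big(\frac1q-1,\frac1q\Big),\qquad \psi=\Big(-\frac1q,-\frac1q\Big).$$
These vectors form a basis. For gluing in series, $\phi\phi=\phi$, $\psi\psi=\psi$ and $\phi\psi=\psi\phi=0$. A single edge has the vector $(0,1)=\phi+x\psi$, so the path $Q_\ell$ with $\ell$ edges satisfies
\begin{equation}\label{path}
[Q_\ell]=\phi+x^\ell\psi=x^{\ell-1}[Q_1]+(1-x^{\ell-1})\phi=[Q_1]+(x+\dots+x^{\ell-1})(1,1).
\end{equation}
Here $(1,1)$ is the vector of two isolated terminals.

We sometimes declare an edge to be {\it long}, which means that it carries the vector $\phi$. A long edge is a linear combination of an ordinary edge and a missing edge. At $q_0$ it is also the limit of $Q_\ell$ as $\ell\to\infty$.

\subsection{Pieces and types}

A {\it piece} is a connected graph with a non-empty terminal set $B$. A {\it type} is a partition $\sigma$ of $B$. It records which terminals are connected outside the piece. Let $K_\sigma$ be the union of the complete graphs on the blocks of $\sigma$. We define a seminorm on $\V_B$, depending on $q$, by
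$$|\xi|_\sigma=\max_H|\langle\xi,[H]\rangle|,$$
where $H$ runs over the spanning subgraphs of $K_\sigma$.

Suppose that a piece with type $\sigma$ is decomposed into pieces $A_1,\dots,A_N$. The {\it induced type} $\sigma_i$ is the partition of $B_i$ given by connectivity in $K_\sigma\cup\bigcup_{j\ne i}A_j$. It does not change if the $A_j$ are replaced by other pieces with the same terminals.

\begin{lem}\label{upper}
For a decomposition into pieces of bounded size, for all $\xi_i\in\V_{B_i}$ and all $q$ in any disc,
$$|\xi_1\cdots\xi_N|_\sigma\le C\prod_i|\xi_i|_{\sigma_i}.$$
\end{lem}

\proof
Fix $H\subset K_\sigma$. We first check that $\langle\xi_1\cdots\xi_N,[H]\rangle=0$ if $|\xi_i|_{\sigma_i}=0$ for some $i$. We may assume that $\xi_j=[H_j]$ for $j\neq i$, where $H_j$ is a graph on $B_j$. The expression is then $\langle\xi_i,[X]\rangle$, where $X$ is the union of $B_i$, $H$ and the $H_j$. As the $A_j$ are connected, $X$ connects no two blocks of $\sigma_i$. By (\ref{dc}), $[X]$ is a combination of vectors of subgraphs of $K_{\sigma_i}$, and the claim follows.

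The pairing (\ref{pair}) is diagonal, and its coefficients are bounded above and below in modulus. So each $\xi_i$ differs by a vector of seminorm zero from a vector with entries at most $C|\xi_i|_{\sigma_i}$ in modulus. The inequality follows.\qed

At $q=q_0$ we define the {\it weight} of a vector by $w_\sigma(\xi)=-\langle\xi,[K_\sigma]\rangle/q_0$. For a piece we write $w_\sigma(A)=w_\sigma([A])=T(A\cup K_\sigma)>0$. The next definition is the property on which we shall make an induction.

\begin{defi}
A family of pieces with a bounded number of terminals is \underline{tame} if there are a disc $D$ and a constant $C$ with the following property. For every piece $A$ of the family and every type $\sigma$, there is a holomorphic function $\Lambda$ without zeros on $D$ such that
$$\Lambda(q_0)=w_\sigma(A)\qquad\textrm{and}\qquad |[A]|_\sigma\le C|\Lambda|\ \textrm{ on }D.$$
\end{defi}

A family which is finite up to isomorphism is tame, and so is a finite union of tame families.

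\section{Positivity at a real parameter}\label{pos}

In this section $q=q_0$, except in corollary \ref{glue}. Given a type $\sigma$, we say that a real vector is {\it positive} if, up to a vector of seminorm zero, it lies in the closed convex cone generated by the vectors of pieces. We write $\xi\succeq\eta$ when $\xi-\eta$ is positive. A connected graph with long edges has a positive vector. Since $0<T(A\cup H)\le T(A\cup K_\sigma)$ for every piece $A$ and every $H\subset K_\sigma$, we have
\begin{equation}\label{norm}
|\xi|_\sigma=q_0\,w_\sigma(\xi)\qquad\textrm{for }\xi\succeq0.
\end{equation}

\subsection{Multiplicativity of the weight}

Let $\br(G)$ denote the number of bridges of $G$.

\begin{lem}\label{subdiv}
If a connected graph $G$ is a subdivision of a loopless graph with a bounded number of edges, then $T(G)\asymp x^{\br(G)}$.
\end{lem}

\proof
Replace one subdivided edge, of length $\ell$, by a single edge $e$, and call the result $G'$. If $e$ is a bridge, then $T(G)=x^{\ell-1}T(G')$. Otherwise (\ref{path}) gives $T(G)=T(G')+(x+\dots+x^{\ell-1})T(G'-e)$, so that
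\begin{equation}\label{nonbridge}
T(G')\le T(G)\le T(G')/(1-x).
\end{equation}
After a bounded number of such steps we reach one of finitely many connected graphs.\qed

A {\it skeleton} is a simple graph with terminals in which every non-terminal has degree at least two, and every edge with a non-terminal end is a bridge. If we contract the components of the subgraph induced on $B$, a skeleton becomes a forest with at most $|B|$ leaves. So it has at most $|B|$ non-terminals of degree three or more. It is therefore a subdivision of a loopless graph of bounded size whose vertex set contains $B$. We call the subdivided edges {\it threads}.

\begin{lem}\label{skel}
Suppose that every component of $A$ contains a terminal. Then $[A]=\sum_Fa_F[F]$ with $a_F\ge0$. Each $F$ is a skeleton, is a reduction of $A$, and connects the same pairs of terminals as $A$.
\end{lem}

\proof
We use induction on the number of edges. One of two parallel edges may be deleted without changing $[A]$, so assume that $A$ is simple. If an edge with a non-terminal end is not a bridge, we apply (\ref{dc}). If a non-terminal has degree one, we contract its edge, with the factor $x$. These operations preserve the connections between terminals and create no component without terminals. When neither applies, $A$ is a skeleton.\qed

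\begin{prop}\label{mult}
Consider a decomposition into pieces of bounded size, with type $\sigma$ and induced types $\sigma_i$. If the vectors $\xi_i$ are positive, then $\xi_1\cdots\xi_N$ is positive and
$$w_\sigma(\xi_1\cdots\xi_N)\asymp\prod_iw_{\sigma_i}(\xi_i).$$
\end{prop}

\proof
By multilinearity, continuity and lemma \ref{upper}, we may assume that $\xi_i=[A_i]$ for pieces $A_i$. Their union $A$ is a piece, which gives positivity.

Expand each $[A_i]$ by lemma \ref{skel}. For any choice of skeletons $F_i$, lemma \ref{subdiv} applies to $K_\sigma\cup\bigcup F_i$. An edge of $F_i$ is a bridge of this graph exactly when it is a bridge of $F_i\cup K_{\sigma_i}$. The graphs $K_\sigma$ and $K_{\sigma_i}$ have a bounded number of edges. Hence
$$w_\sigma(A)\asymp\prod_i\sum_{F_i}a_{F_i}x^{\br(F_i\cup K_{\sigma_i})}.$$
By lemma \ref{subdiv} again, the $i$-th factor is comparable to $w_{\sigma_i}(A_i)$.\qed

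\begin{cor}\label{glue}
The pieces which have a decomposition of bounded size into members of a given tame family form a tame family.
\end{cor}

\proof
Let $\Lambda_i$ be the function associated with $(A_i,\sigma_i)$, and set $\Lambda=w_\sigma(A)\prod_i\Lambda_i/\Lambda_i(q_0)$. Lemma \ref{upper} and proposition \ref{mult} give $|[A]|_\sigma\le C\prod|\Lambda_i|\le C'|\Lambda|$.\qed

\subsection{Bounded models}

We now show that a definite part of the weight of a piece is carried by one small graph.

\begin{lem}\label{model}
Let $A$ be a piece with type $\sigma$ and with a decomposition of bounded size into graphs $A_i$, not necessarily connected. There is a connected graph $\rho=\bigcup\rho_i$ with at most $C$ edges, some of them long, such that:
\begin{itemize}
\item[1)] $\rho_i$ is a reduction of $A_i$ and connects the same pairs of vertices of $B_i$;
\item[2)] every long edge is a bridge of $\rho$ and is not a bridge of $\rho\cup K_\sigma$;
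\item[3)] $[A]\succeq c\,w_\sigma(A)[\rho]$.
\end{itemize}
Moreover, let $\rho'$ be a connected subgraph of $\rho$ containing $B$ and all edges with both ends in $B$. Then $\rho'$ also satisfies 2) and 3).
\end{lem}

\proof
Every component of $A_i$ meets $B_i$, so we may expand each $[A_i]$ by lemma \ref{skel}. This gives $[A]=\sum a_F[F]$, where $a_F\geq 0$ and each $F=\bigcup F_i$ is connected. We replace each thread of length $\ell\ge2$ by a single edge, as follows.

If the edges of the thread are not bridges of $F$, we contract all but one of them. Each contraction gives $[F]\succeq[F/e]$, by (\ref{dc}) and the connectedness of $F-e$. For the other threads we use the middle expression in (\ref{path}), both of whose terms are positive. If the thread consists of bridges of $F\cup K_\sigma$, we keep the ordinary edge, with coefficient $x^{\ell-1}$. Otherwise we keep the long edge, with coefficient at least $1-x$.

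We obtain a graph $\rho_F$ which satisfies 1) and 2), and by lemma \ref{subdiv}
$$[F]\succeq c\,x^{\br(F\cup K_\sigma)}[\rho_F]\succeq c'w_\sigma(F)[\rho_F].$$
There are boundedly many possibilities for $\rho_F$, and $\sum a_Fw_\sigma(F)=w_\sigma(A)$. So one of them satisfies 3).

A long edge separates two terminals in $\rho$. It therefore belongs to $\rho'$ and splits $B$ in the same way there, which gives 2) for $\rho'$. Delete, one at a time, edges outside $\rho'$ which are not bridges. By (\ref{dc}) each deletion decreases the vector for the order $\succeq$. The remaining edges outside $\rho'$ form trees hanging from $\rho'$, and removing them costs a factor $x$ per edge. This gives 3).\qed

\section{Chains}\label{chains}

Corollary \ref{glue} allows us to glue a bounded number of pieces. The goal of this section is to glue arbitrarily many of them in a row. Given a set $S$ of vertices, we say that two vertices of $S$ are {\it linked} in a graph if they are joined by a path with no interior vertex in $S$.

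\begin{defi}\label{defchain}
A \underline{chain} of width at most $b$ consists of edge-disjoint pieces $A_1,\dots,A_L$, called links, of non-empty sets $B_0,\dots,B_L$ with at most $b$ vertices each, and of a possibly empty set $S$, such that:
\begin{itemize}
\item[1)] the terminal set of $A_j$ is $B_{j-1}\cup B_j$, and $V(A_j)\cap V(A_{j+1})=B_j$;
\item[2)] $B_i\cap B_j=S$ for $i\ne j$, and $V(A_i)\cap V(A_j)=S$ for $|i-j|\ge2$;
\item[3)] two vertices of $S$ which are linked in $\bigcup A_j$ are linked in every $A_j$.
\end{itemize}
The union of the chain is the piece $\bigcup A_j$ with terminal set $B_0\cup B_L$. We denote by $\Gamma$ the graph on $S$ whose edges are the linked pairs.
\end{defi}

\begin{theo}\label{thchain}
Fix $b$, $n\ge2$ and a tame family. Consider the chains of width at most $b$ whose links belong to this family and whose union contains no subdivision of $\Cone_n$. Their unions form a tame family.
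\end{theo}

Two types play a special role for a segment $A_{i+1}\cup\dots\cup A_j$. The {\it closed} type has the single block $B_i\cup B_j$. The {\it open} type has the blocks $B_i$ and $B_j$, and exists only if $S=\emptyset$. When a segment is cut into shorter segments, the closed type induces closed types and the open type induces open types. We omit the subscript $\sigma$ when one of these two types is fixed.

\subsection{Cutting a chain}

Let $s,t,a\in S$ be distinct. A {\it fan} on $(s,t,a)$ consists of a path from $s$ to $t$, together with $n$ paths joining distinct interior vertices of it to $a$. These paths are required to be otherwise disjoint and to have no interior vertex in $S$. A link is {\it bad} if it contains a fan, and {\it good} otherwise. The next lemma is the only place where the excluded subdivision is used.

\begin{lem}\label{bad}
A chain as in theorem \ref{thchain} has at most $2nb^3$ bad links.
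\end{lem}

\proof
Otherwise there are $n+1$ fans on the same triple, in links whose indices have the same parity. They are disjoint outside $\{s,t,a\}$. One of them contains internally disjoint paths from $a$ to $s$ and from $a$ to $t$. With the other $n$ fans, these paths form a subdivision of $\Cone_n$.\qed

\begin{lem}\label{menger}
Let $A_j$ be a good link and let $st$ be an edge of $\Gamma$. Then $A_j$ has a decomposition $D\cup D'$ of bounded size such that $D$ contains a path from $s$ to $t$ and no other vertex of $S$.
\end{lem}

\proof
Let $Q$ be a path linking $s$ and $t$ in $A_j$, and let $Q^\circ$ be its set of interior vertices. Let $O$ be the set of vertices of $A_j-S$ which are adjacent in $A_j$ to $S\setminus\{s,t\}$.

There are no $nb$ disjoint paths from $Q^\circ$ to $O$ in $A_j-S$. Indeed, $n$ of them would end at neighbours of one vertex $a\in S\setminus\{s,t\}$, and would give a fan. By Menger's theorem, some set $Y$ of fewer than $nb$ vertices meets all paths from $Q^\circ$ to $O$ in $A_j-S$.

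Let $W$ be the set of vertices which can be reached from $Q^\circ\setminus Y$ in $A_j-S-Y$. It is disjoint from $O$. Let $D$ consist of $Q$ and the edges of $A_j$ with an end in $W$, and let $D'=A_j-W-E(Q)$. Then $V(D)\subset W\cup Y\cup\{s,t\}$. As terminals of $D$ and $D'$ we take their vertices in $Y\cup B_{j-1}\cup B_j$.\qed

We attach an idempotent $\eps$ to a chain with closed or open type:
$$\eps=\begin{cases}[\Gamma]\in\V_S&\textrm{if }S\ne\emptyset,\\ \phi&\textrm{if $S=\emptyset$ and the type is closed},\\ \psi&\textrm{if the type is open}.\end{cases}$$
In a product $u\eps v$ the three factors are glued along $S$ if $S\neq\emptyset$. If $S=\emptyset$, each of $u$ and $v$ has one extra terminal, and $\eps$ joins these two terminals.

\begin{lem}\label{regen}
Let $M$ be the union of a chain of $m=b^2+4$ good links, with closed or open type. There are reductions of the first and last links, with at most $C$ edges, some of them long, whose vectors $u$ and $v$ satisfy at $q_0$
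$$[M]\succeq c\,w(M)\,u\eps v,\qquad u\eps v\succeq0,\qquad w(u\eps v)\ge c.$$
The terminal sets of $u$ and $v$ are $B_0$ and $B_m$, each with one extra terminal if $S=\emptyset$.
\end{lem}

\proof
Suppose first that $S\neq\emptyset$. To the edges $st$ of $\Gamma$ we assign distinct links with indices $3,5,\dots$, all at most $m-2$. We split these links by lemma \ref{menger}, and apply lemma \ref{model} to the resulting decomposition of $M$.

The parts $\rho_1$ and $\rho_m$ which replace $A_1$ and $A_m$ are connected, and they intersect in $S$. For each edge $st$ of $\Gamma$, the part which replaces $D$ contains a path $Q_{st}$ from $s$ to $t$. The interiors of these paths are disjoint from each other and from $\rho_1\cup\rho_m$. Let $\rho'$ consist of $\rho_1$, $\rho_m$, the paths $Q_{st}$ and the edges of $\rho$ with both ends in $S$. Lemma \ref{model} gives $[M]\succeq c\,w(M)[\rho']$.

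The paths $Q_{st}$ and the edges inside $S$ lie on cycles of $\rho'$, so none of their edges is long. We contract each $Q_{st}$ to a single edge, which decreases the vector by (\ref{dc}). Up to parallel edges, the result is $\rho_1\cup\Gamma\cup\rho_m$. Its vector is $u\eps v$.

Suppose now that $S=\emptyset$. We apply lemma \ref{model} to the decomposition into links. Let $Q$ be a shortest path in $\rho$ from $\rho_1$ to $\rho_m$. It has $\ell\ge2$ edges because $m\ge4$. We take $\rho'=\rho_1\cup Q\cup\rho_m$, so that $[\rho']=u[Q]v$. The vector $[Q]$ equals $\phi$ if $Q$ has a long edge, and $[Q_\ell]$ otherwise.

For the closed type, (\ref{path}) gives $[\rho']\succeq(1-x)u\phi v$. For the open type, the edges of $Q$ are bridges of $\rho'\cup K_\sigma$, so none is long. Moreover $|u[Q_j]v|=x^{j-1}|u[Q_1]v|\to0$ as $j\to\infty$, so $|u\phi v|=0$. Hence $[\rho']$ equals $x^\ell u\psi v$ up to a vector of seminorm zero.

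In each case $u\eps v$ is, up to seminorm zero, a positive multiple of the vector of a connected graph. No long edge of this graph is a bridge once $K_\sigma$ is added. So $w(u\eps v)>0$ by (\ref{nonbridge}). The lower bound is uniform, since there are finitely many possibilities.\qed

\subsection{A renewal equation}

The following lemma will carry our estimates from $q_0$ to a disc.

\begin{lem}\label{renew}
Let $\kappa,\theta\in(0,1)$ and $0<\delta<\min(\kappa^2,1-\theta)$. There is $\eta>0$ with the following property. For $0\le l<j$, let $p^0_{lj}\ge0$ and $p_{lj}\in{\bf C}$ satisfy
$$\sum_{l<j}p^0_{lj}=1,\qquad p^0_{lj}\ge\kappa\sum_{l'\le l}p^0_{l'j},\qquad |p_{lj}-p^0_{lj}|\le\eta\,\theta^{j-l}.$$
If $y_0=1$ and $y_j=\sum_{l<j}p_{lj}y_l$, then $|y_j-y_{j-1}|\le\delta|y_{j-1}|$ for all $j\geq1$.
\end{lem}

\proof
Consider the decreasing Markov chain which jumps from $j$ to $l$ with probability $p^0_{lj}$. Let $h_{lj}$ be the probability that it visits $l$ when started at $j$.

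Run independent copies from $j$ and $j-1$, and inspect the sites $j-2,j-3,\dots$ in turn. Given what has been seen so far, each copy visits the next site with probability at least $\kappa$. So the probability that the copies share no site above $l$ is at most $(1-\kappa^2)^{j-l-2}$. By the Markov property,
$$|h_{lj}-h_{l,j-1}|\le(1-\kappa^2)^{j-l-2}\qquad(l\le j).$$

Set $t_j=\sum_{l<j}(p_{lj}-p^0_{lj})y_l$. Then $y_j=t_j+\sum_{l<j}p^0_{lj}y_l$, and therefore $y_j=1+\sum_{l=1}^jh_{lj}t_l$. Assume the conclusion for indices smaller than $j$. Then $|y_l|\le(1-\delta)^{l-j}|y_{j-1}|$ for $l<j$. As $\theta<1-\delta$, this gives $|t_l|\le C\eta(1-\delta)^{l-j}|y_{j-1}|$ for $l\le j$. Hence
$$|y_j-y_{j-1}|\le C\eta\,|y_{j-1}|\sum_{l\le j}\Big(\frac{1-\kappa^2}{1-\delta}\Big)^{j-l}\le C'\eta\,|y_{j-1}|.$$
The constant $C'$ depends only on $\kappa,\theta,\delta$, and we take $\eta=\delta/C'$.\qed

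\subsection{Proof of theorem \ref{thchain}}

\step{1}{Reduction to good chains.}

Set aside the first link, the last link and the bad links. Set aside also fewer than $2m$ links from each remaining segment, so that its length becomes $0$ or a multiple of $m$ not smaller than $2m$. By lemma \ref{bad} this gives a decomposition of bounded size. Each remaining segment has a link on either side, so its induced type is closed or open. By the proof of corollary \ref{glue}, it suffices to construct $\Lambda$ for such a segment and for these two types.

Write the segment as $M_1\cup\dots\cup M_L$, where each $M_j$ is the union of $m$ consecutive good links. By corollary \ref{glue} the $M_j$ belong to a tame family. Let $\Lambda_j$ be the corresponding functions and set $\mu_j=[M_j]/\Lambda_j$. Then $|\mu_j|\le C$ on a disc, and $w(\mu_j)=1$. We apply lemma \ref{regen}, absorb the constant $c$ in $u_j$, and write
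$$\mu_j=r_j+e_j,\qquad r_j=u_j\eps v_j.$$
The vectors $r_j$ and $e_j$ are holomorphic, with bounded seminorms. At $q_0$ both are positive and $w(r_j)\ge c$. Below, the disc will be shrunk finitely many times, independently of the chain.

\step{2}{Products without a cut are exponentially small.}

Set $g_0=1$ and $g_j=w(\mu_1\cdots\mu_j)$. By proposition \ref{mult}, $g_j\asymp g_{j-1}$ and $w(\mu_{i+1}\cdots\mu_j)\asymp g_j/g_i$. The same proposition gives $\kappa\in(0,1)$ such that
\begin{equation}\label{hazard}
w(\xi\,r_j\,\xi')\ge\kappa\,w(\xi\,\mu_j\,\xi')
\end{equation}
for all positive vectors $\xi,\xi'$ on adjacent segments; either of them may be absent. Replacing the $\mu_l$ by the $e_l$ one at a time and using (\ref{norm}), we get at $q_0$
$$|e_{i+1}\cdots e_j|\le C(1-\kappa)^{j-i}g_j/g_i.$$

Let $C_0\geq 1$ be the constant of lemma \ref{upper} for two segments. Choose $d$ with $C_0C(1-\kappa)^d\le1/4$. Products of $d$ consecutive vectors $e_l$ have bounded seminorm on the disc, and $g_{i+d}\asymp g_i$. By Cauchy's estimates, $C_0|e_{i+1}\cdots e_{i+d}|\le\frac12g_{i+d}/g_i$ on a smaller disc. With $\theta=2^{-1/d}$, lemma \ref{upper} now gives on this disc
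\begin{equation}\label{decay}
|e_{i+1}\cdots e_j|\le C\theta^{j-i}g_j/g_i .
\end{equation}

\step{3}{The part between two cuts is a scalar.}

Let $i<j$, and let $\xi$ be a product of one factor $\mu_l$, $r_l$ or $e_l$ for each $l$ with $i<l<j$. We claim that $\eps v_i\xi u_j\eps$ is a multiple of $\eps$.

If $S=\emptyset$, then $v_i\xi u_j$ has two terminals. It is a combination of $\phi$ and $\psi$, and the claim follows.

If $S\ne\emptyset$, then $\eps v_i\xi u_j\eps$ is a combination of vectors $[X\cup\Gamma]\in\V_S$. Here $X$ is obtained from a subgraph of the chain by contracting edges with at most one end in $S$. Such contractions create no new linked pairs. So the neighbours of each component of $X-S$ form a clique of $\Gamma$. All proper colourings of $\Gamma$ therefore have the same number of extensions to $X\cup\Gamma$, which proves the claim.

We may thus define holomorphic functions $z_{ij}$ and $f_{ij}$ by
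$$\eps v_i\,\mu_{i+1}\cdots\mu_{j-1}\,u_j\eps=z_{ij}\eps,\qquad \eps v_i\,e_{i+1}\cdots e_{j-1}\,u_j\eps=f_{ij}\eps,$$
and we set $z_{ii}=1$. Expanding $\mu_l=r_l+e_l$ and sorting by the last factor $r_l$, we obtain
\begin{equation}\label{ren}
z_{ij}=\sum_{i\le l<j}z_{il}f_{lj}.
\end{equation}

Set $\omega_{ij}=u_i\eps v_j$, so that $r_i\mu_{i+1}\cdots\mu_{j-1}r_j=z_{ij}\omega_{ij}$ and $r_ie_{i+1}\cdots e_{j-1}r_j=f_{ij}\omega_{ij}$. The first product has positive weight, so $w(\omega_{ij})\neq0$. Up to relabelling, the $\omega_{ij}$ belong to a finite list. Hence $|\omega_{ij}|\asymp1$ on a disc. Proposition \ref{mult} and (\ref{decay}) now give
\begin{equation}\label{zf}
|z_{ij}(q_0)|\asymp g_j/g_i,\qquad |f_{ij}|\le C\theta^{j-i}g_j/g_i .
\end{equation}

\step{4}{The scalars do not vanish.}

Fix $i$, and set
$$y_{ij}=\frac{z_{ij}}{z_{ij}(q_0)},\qquad p_{lj}=\frac{z_{il}(q_0)}{z_{ij}(q_0)}\,f_{lj}\qquad(i\le l<j).$$
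By (\ref{ren}) we have $y_{ij}=\sum_lp_{lj}y_{il}$ with $y_{ii}=1$, and by (\ref{zf}) we have $|p_{lj}|\le C\theta^{j-l}$.

Let $\Omega=w(r_i\mu_{i+1}\cdots\mu_{j-1}r_j)$. Then $\Omega\,p_{ij}(q_0)=w(r_ie_{i+1}\cdots e_{j-1}r_j)$, and for $i<l<j$
\begin{align*}
\Omega\,p_{lj}(q_0)&=w(r_i\mu_{i+1}\cdots\mu_{l-1}\,r_l\,e_{l+1}\cdots e_{j-1}r_j),\\
\Omega\sum_{l'\le l}p_{l'j}(q_0)&=w(r_i\mu_{i+1}\cdots\mu_{l-1}\,\mu_l\,e_{l+1}\cdots e_{j-1}r_j).
\end{align*}
By (\ref{hazard}), the numbers $p^0_{lj}=p_{lj}(q_0)$ satisfy the hypotheses of lemma \ref{renew}, with indices starting at $i$. Fix $\delta$ and $\eta$ as in that lemma. The Schwarz lemma gives $|p_{lj}-p^0_{lj}|\le\eta\theta^{j-l}$ on a smaller disc. There we have $|y_{ij}|\ge(1-\delta)|y_{i,j-1}|$.

Reading the chain backwards gives $|y_{ij}|\ge(1-\delta)|y_{i+1,j}|$ in the same way. So $y=y_{1L}$ has no zero on the disc, and
\begin{equation}\label{y}
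|y_{ij}|\le(1-\delta)^{-(i-1)-(L-j)}|y|\qquad(1\le i\le j\le L).
\end{equation}

\step{5}{Conclusion.}

We expand $\mu_1\cdots\mu_L$ and sort by the first and the last factor $r_l$:
$$\mu_1\cdots\mu_L=e_1\cdots e_L+\sum_{i\le j}z_{ij}\;e_1\cdots e_{i-1}\,\omega_{ij}\,e_{j+1}\cdots e_L .$$
By lemma \ref{upper}, (\ref{decay}) and (\ref{zf}),
$$|\mu_1\cdots\mu_L|\le Cg_L\Big(\theta^L+\sum_{i\le j}\theta^{(i-1)+(L-j)}|y_{ij}|\Big)\le C'g_L|y|.$$
The last inequality uses (\ref{y}), $y_{11}=1$ and $\theta<1-\delta$. The function $\Lambda=g_L\,y\prod_j\Lambda_j$ has no zero, and its value at $q_0$ is the weight of the segment. It has the required properties.\qed

\section{Zero-free neighbourhoods of the unit interval}\label{zero}

A path decomposition of $G$ is a sequence of sets of vertices, called bags. Each vertex lies in a non-empty interval of bags, and each edge has both ends in some bag. The pathwidth of $G$ is at most $k$ if the bags can be chosen with at most $k+1$ vertices.

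\begin{theo}\label{main}
For all $k\geq1$ and $n\ge2$ there is an open set $U\subset{\bf C}$ containing $(0,1)$ with the following property. If $G$ has pathwidth at most $k$ and contains no subdivision of $\Cone_n$, then $P_G$ has no zero in $U$.
\end{theo}

\proof
It suffices to find a zero-free disc around $q_0$. We may assume that $G$ is simple and connected. Choose non-empty bags $X_0,\dots,X_R$ of size at most $k+1$, with $X_0=X_1$. Assign each edge to one index $t\ge1$ such that $X_t$ contains its ends.

For an interval $I=[a,a']$ with $a<a'$, let $G_I$ be the graph with vertex set $X_a\cup\dots\cup X_{a'}$ and with the edges assigned to $a+1,\dots,a'$. As $G$ is connected, every component of $G_I$ meets $X_a\cup X_{a'}$. We regard it as a piece, whose terminals are its vertices in $X_a\cup X_{a'}$. We shall prove that all these pieces, for all $G$ and $I$, form a tame family.

\step{1}{The complexity of an interval.}

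Set $S_I=X_a\cap X_{a'}$. A component of $G_I$ is {\it crossing} if it meets both $X_a$ and $X_{a'}$. Let $\nu_I$ be the number of crossing components, and let $\Gamma_I$ be the set of pairs of $S_I$ which are linked in $G_I$. The {\it complexity} of $I$ is the triple $(-|S_I|,-\nu_I,|\Gamma_I|)$, in the lexicographic order. It takes finitely many values for given $k$.

Let $J\subset I$. Then $S_J\supset S_I$. A path in $G_I$ between the end bags of $I$ contains a path in $G_J$ between the end bags of $J$. So every crossing component of $G_I$ contains one of $G_J$, and $\nu_J\ge\nu_I$. If $S_J=S_I$, then $\Gamma_J\subset\Gamma_I$. Thus the complexity of $J$ is at most that of $I$.

We argue by induction on the complexity. Intervals of length one give finitely many pieces up to isomorphism. Fix a value $\chi$, and assume tameness for the intervals of complexity smaller than $\chi$.

Let $I=[a,a']$ have complexity $\chi$. Set $a_0=a$, and let $a_j\le a'$ be the first index for which $[a_{j-1},a_j]$ has complexity $\chi$. The construction stops at some $a_L$. Either $a_L=a'$, or $[a_L,a']$ has smaller complexity. By corollary \ref{glue} we may assume that $a_L=a'$.

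Write $G_j=G_{[a_{j-1},a_j]}$ and $Y_j=X_{a_j}$. The interval $[a_{j-1},a_j-1]$ is a point or has smaller complexity. So the components of the graphs $G_j$ form a tame family, by corollary \ref{glue}. All the intervals $[a_i,a_j]$ have complexity $\chi$, so they have the same $S$, $\nu$ and $\Gamma$ as $I$. In particular $Y_i\cap Y_j=S_I$ for $i\neq j$, and $V(G_i)\cap V(G_j)=S_I$ for $|i-j|\ge2$.

\step{2}{Components which are not crossing.}

As the numbers $\nu$ agree, each crossing component of $G_I$ contains exactly one crossing component of each $G_j$. The other components of $G_I$ contain none.

A non-crossing component of $G_j$ avoids $S_I$ and meets exactly one of the sets $Y_i$. Two such components can intersect only if they meet the same $Y_i$. Consider the union of all the non-crossing components of all the $G_j$, and call its connected components {\it clusters}. A cluster meets a single $Y_i$, and consists of at most $2(k+1)$ components of $G_i$ and $G_{i+1}$. It can meet a crossing component of $G_j$ only inside $Y_i$, and only if $j\in\{i,i+1\}$.

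A non-crossing component of $G_I$ is a cluster. So these components form a tame family, by corollary \ref{glue}.

\step{3}{Crossing components.}

Let $A$ be a crossing component of $G_I$, and let $A'_j$ be the crossing component of $G_j$ which it contains. A cluster in $A$ which meets $Y_j$ intersects $A'_j$ or $A'_{j+1}$. We add it to one of these two graphs which it intersects. This gives connected, edge-disjoint graphs $A_j\supset A'_j$ with union $A$. Set
$$B_0=V(A)\cap Y_0,\qquad B_L=V(A)\cap Y_L,\qquad S=V(A)\cap S_I,$$
and $B_j=V(A_j)\cap V(A_{j+1})$ for $0<j<L$.

Every vertex of $S$ lies in every $A'_j$. By Step 2, we have $S\subset B_j\subset Y_j$, and $V(A_i)\cap V(A_j)=S$ for $|i-j|\ge2$. The sets $B_j$ are non-empty because $A$ is connected and crossing. Two vertices of $S$ which are linked in $A$ form a pair of $\Gamma_I$. They are therefore linked in $G_j$, and hence in $A'_j$.

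So $A$ is the union of a chain of width at most $k+1$. Its links form a tame family by corollary \ref{glue}. Theorem \ref{thchain} completes the induction.

\step{4}{Absence of zeros.}

Take $I=[0,R]$, so that $G_I=G$, and let $\sigma$ be the partition into singletons. Then $|[G]|_\sigma=|Z(G)|$. The function $Z(G)/\Lambda$ is bounded by $C$ on a fixed disc and equals $-q_0$ at $q_0$. By the Schwarz lemma it has no zero on a smaller disc, which does not depend on $G$.\qed

The graph $\Cone_n$ has vertices of degree greater than $n$. It also contains a subdivision of $K_{3,n}$, which does not embed in a given surface when $n$ is large. This gives the following consequence.

\begin{cor}
Consider the graphs of pathwidth at most $k$ which embed in a fixed surface, or which have maximum degree at most $\Delta$. Their chromatic roots avoid an open set containing $(0,1)$. In particular, the chromatic roots of planar graphs of pathwidth at most $k$ are not dense in the disc $\{|q-1|<1\}$.
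\end{cor}

A class of graphs is closed under topological minors if it contains $H$ whenever one of its members contains a subdivision of $H$. Every minor-closed class has this property.

\begin{cor}\label{dicho}
Let ${\cal G}$ be a class of graphs of bounded pathwidth which is closed under topological minors. Exactly one of the following holds:
\begin{itemize}
\item[1)] ${\cal G}$ contains every $\Cone_n$, and its chromatic roots are dense in $\{|q-2|\ge1\}$;
\item[2)] ${\cal G}$ omits some $\Cone_n$, and its chromatic roots avoid an open set containing $(0,1)$.
\end{itemize}
\end{cor}

\proof
If some $\Cone_n$ is omitted, theorem \ref{main} applies. Otherwise ${\cal G}$ contains the cone over every theta graph. Sokal proved that the roots of the theta graphs, with any number of paths of any common length, are dense in $\{|q-1|\ge1\}$ (\cite{So}, Theorem 1.1). The cone over a graph $H$ has chromatic polynomial $qP_H(q-1)$, and 1) follows.\qed

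Both cases occur, since $\Cone_n$ has pathwidth at most $4$.

\section{The case of bounded treewidth}\label{tw}

When the treewidth is bounded, a single cone can be substituted into itself repeatedly. This turns the problem into the iteration of a rational map, and bifurcations produce roots.

\begin{theo}\label{tree}
Let $J\subset(0,1)$ be a non-empty open interval. There is an $n$ such that the chromatic roots of the graphs of treewidth at most $3$ with no $\Cone_n$ minor accumulate at a point of $J$.
\end{theo}

\proof
For a graph $Y$ with two terminals $s,t$, let $y_Y$ be the first coordinate of $[Y]$ divided by the second. Let $W$ be the cone over the theta graph with $m$ paths of $\ell\geq2$ edges, whose terminals are the two ends of these paths. Let $W(Y)$ be obtained by replacing each edge of the theta graph by a copy of $Y$.

Once the apex is coloured, $q-1$ colours remain. On these colours, the ratio of the two eigenvalues of the transfer matrix of $Y$ is
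$$\tau(q,y)=\frac{1-y}{1+x-y},\qquad y=y_Y.$$
It follows that $y_{W(Y)}=\Phi_q(y_Y)$, where
$$\Phi_q(y)=h\Big(1-\frac{x\tau^\ell}{1-\tau^\ell}\Big)^m,\qquad h=h(q)=\frac{x}{1+x}.$$
For $q\in(0,1)$, the map $\Phi_q$ sends $[0,h]$ into itself, and $\tau$ is decreasing in $y$. Let $Y_0$ be the $4$-cycle with opposite terminals, and set $Y_{j+1}=W(Y_j)$. The corresponding ratios are $y_j(q)=\Phi_q^j(h^2)$.

Fix $q_0\in J$ and set $\tau_0=\tau(q_0,h(q_0)^2)$. Choose $\eta>0$ with $\eta<h(q_0)^2<h(q_0)-\eta$. Choose an interval $I=[q_1,q_2]\subset J$ with $q_1<q_0<q_2$, so small that for $q\in I$ we have $\tau>\tau_0$ on $[0,\eta]$ and $\tau<\tau_0$ on $[h-\eta,h]$. The function $\tau(q,h(q)^2)$ is strictly increasing in $q$. So it is smaller than $\tau_0$ at $q_1$ and larger at $q_2$.

Take $m=\lfloor\tau_0^{-\ell}\rfloor$ and let $\ell\to\infty$. On compact real sets where $\tau>\tau_0$, both $\Phi_q$ and $\Phi_q'$ tend to $0$. On those where $\tau<\tau_0$, $\Phi_q$ tends to $h$. We fix $\ell$ large. For $q\in I$, the map $\Phi_q$ is then a contraction of $[0,\eta]$, and its fixed point $y_-(q)$ is real analytic on $I$. For $q$ near $q_2$ we have $y_j(q)\to y_-(q)$. On the other hand $y_j(q_1)\ge h(q_1)-\eta>\eta$ for all $j\geq1$.

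If $(y_j)$ were a normal family near $I$, a limit would agree with $y_-$ near $q_2$, and hence on $I$. This is false at $q_1$. So the family fails to be normal at some $q_*\in I$. By Montel's theorem, applied to $y_j/(1-q)$, every neighbourhood of $q_*$ contains a point where some $y_j$ equals $0$, $\infty$ or $1-q$. Such a point is a chromatic root of $Y_j/st$, of $Y_j+st$ or of $Y_j$, respectively.

These graphs are minors of graphs obtained by gluing copies of $W+st$ and $Y_0+st$ along edges. So they have treewidth at most $3$, and their simple $3$-connected minors have at most $|V(W)|$ vertices. As $\Cone_n$ is $3$-connected, it is not among these minors when $n$ is large.\qed

\end{document}
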